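\documentclass[reqno,11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\curl}{curl}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of a density theorem for Sobolev spaces]
{A short proof of a density theorem for Sobolev spaces on planar domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Koskela and Zhang that $W^{1,\infty}(\Omega)$ is dense in $W^{1,p}(\Omega)$, $1\le p<\infty$, whenever $\Omega\subset\mathbb R^2$ is a bounded simply connected domain. We cut off the gradient near the boundary, cancel the resulting curl by integrating along circles, and apply the Poincar\'e lemma. The same construction yields approximation by global smooth functions on Jordan domains.
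\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

For a domain $\Omega\subset\mathbb R^2$ and $1\le p\le\infty$, the Sobolev space $W^{1,p}(\Omega)$ consists of the real-valued functions $u\in L^p(\Omega)$ whose weak gradient lies in $L^p(\Omega;\mathbb R^2)$. For finite $p$ it is normed by
$$\|u\|_{W^{1,p}(\Omega)}^p=\int_\Omega \big(|u|^p+|\nabla u|^p\big)\,dx .$$

By the theorem of Meyers and Serrin \cite{MS}, functions that are smooth in $\Omega$ are dense in this space when $p<\infty$. Their theorem gives no bound for the approximating functions or their gradients near $\partial\Omega$. Under the segment condition one can approximate by functions in $C^\infty(\mathbb R^2)$, but this is already impossible in a slit disk; see \cite{AF}, and \cite{SSS,B} for weaker conditions and their limitations. O'Farrell \cite{OF} constructed an infinitely connected domain for which not even $W^{1,\infty}(\Omega)$ is dense.

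In the plane, topological assumptions can replace regularity. Lewis \cite{L} obtained the density of $C^\infty(\mathbb R^2)$ for Jordan domains and $1<p<\infty$. Giacomini and Trebeschi \cite{GT} showed by duality that $W^{1,2}(\Omega)$ is dense for $1\le p<2$ in a class of domains that includes the bounded simply connected ones. Koskela and Zhang then proved the following two results \cite[Theorem 1.1 and Corollary 1.2]{KZ}, of which we give a new proof.

\begin{thm}\label{main}
Let $\Omega\subset\mathbb R^2$ be a bounded simply connected domain and let $1\le p<\infty$. Then every function in $W^{1,p}(\Omega)$ is a limit, in the norm of $W^{1,p}(\Omega)$, of functions in $W^{1,\infty}(\Omega)\cap C^\infty(\Omega)$.
\end{thm}

\begin{cor}\label{jordan}
When $\Omega$ is a Jordan domain, the approximating functions can be taken to be restrictions of functions in $C^\infty(\mathbb R^2)$.
\end{cor}

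The proof in \cite{KZ} divides $\Omega$ into a core and finitely many boundary pieces, and replaces the function on each piece by an average over a nearby part of the core. Most of the work lies in controlling how the pieces meet. This is done with the Riemann map, capacity estimates and the Gehring--Hayman inequality. Koskela, Rajala and Zhang \cite{KRZ} carried the scheme over to Gromov hyperbolic domains in $\mathbb R^n$. Nandi, Rajala and Schultz \cite{NRS} built the pieces from Whitney squares and crosscuts, without conformal maps, and treated homogeneous spaces of every order; see also \cite{OR}. These proofs likewise require a geometric analysis of the pieces, followed by Poincar\'e inequalities along chains of cubes.

Our proof, which concerns only first order spaces in the plane, needs neither pieces nor chains. Let $u$ be smooth and bounded, and let $\psi$ be a cut-off function that falls from $1$ to $0$ within distance $\delta$ of $\partial\Omega$. The field $\psi\nabla u$ is bounded and close to $\nabla u$ in $L^p$. It need not be a gradient, but its curl is supported within distance $\delta$ of the boundary and is at most $C|\nabla u|/\delta$ in size. Integration along circles of radius $O(\delta)$ centered on the boundary produces a bounded field $F$ with the same curl, and gains back the factor $\delta$. Thus $F$ is small in $L^p$, and $\psi\nabla u-F$ is a gradient because $\Omega$ is simply connected. A truncation of its potential is the required approximation.

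Several of these steps have precedents. Approximating the gradient first and truncating afterwards is the strategy of \cite{GT}, where the Poincar\'e lemma is used on the dual side. Cutting off a field and then restoring a differential constraint is a standard device for solenoidal fields \cite[Chapter III]{G}. The estimates of Section~\ref{sec:curl} are a constructive dual form of Hayman's argument for bounding the first Dirichlet eigenvalue in terms of the inradius \cite{H}, which combines a Poincar\'e inequality on disks centered on the boundary with a covering of bounded overlap; see also \cite{BB}. The idea of passing to a slightly larger domain in the Jordan case is taken from \cite{KZ}.

Section~\ref{sec:prel} lists the textbook facts that we use. We solve the curl equation in Section~\ref{sec:curl} and prove Theorem~\ref{main} and Corollary~\ref{jordan} in Section~\ref{sec:proof}.

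Throughout, $1\le p<\infty$ is fixed. The letter $C$ stands for absolute constants, and $C(p)$ for constants that depend only on $p$. We write $B(z,r)$ for an open disk and $d\ell$ for arc length, and we identify $\mathbb R^2$ with $\mathbb C$. For a bounded domain $G$ and $\delta>0$ we put
$$G_\delta=\{x\in G\mid \dist(x,\partial G)>\delta\}.$$
Compactly supported functions are always extended by zero.

\section{Preliminaries}\label{sec:prel}

The curl of a vector field $V=(V_1,V_2)$ is the function $\curl V=\partial_1V_2-\partial_2V_1$. For smooth functions $a$ and $b$ we have
\begin{equation}\label{product}
\curl(a\nabla b)=\partial_1a\,\partial_2b-\partial_2a\,\partial_1b=\det(\nabla a,\nabla b).
\end{equation}

Simple connectivity enters only through two classical facts, the Poincar\'e lemma and the existence of a branch of the argument.

\begin{lem}\label{classical}
Let $G\subset\mathbb R^2$ be a simply connected domain.
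\begin{enumerate}
\item[(i)] If $V\in C^\infty(G;\mathbb R^2)$ and $\curl V=0$, then $V=\nabla v$ for some $v\in C^\infty(G)$.
\item[(ii)] If $0\notin G$, then there is $\theta\in C^\infty(G)$ with $x=|x|e^{i\theta(x)}$ for all $x\in G$.
\end{enumerate}
\end{lem}

For truncations we fix a function $T\in C^\infty(\mathbb R)$ such that
$$T(t)=t\ \text{ for } |t|\le1,\qquad |T|\le 2,\qquad |T'|\le1 .$$

\begin{lem}\label{bounded}
For any domain $\Omega$, the bounded functions in $C^\infty(\Omega)\cap W^{1,p}(\Omega)$ form a dense subset of $W^{1,p}(\Omega)$.
\end{lem}

\begin{proof}
By \cite{MS} it is enough to approximate $u\in C^\infty(\Omega)\cap W^{1,p}(\Omega)$. The bounded smooth functions $u_m=mT(u/m)$ satisfy $|u_m|\le|u|$ and $|\nabla u_m|\le|\nabla u|$, and they agree with $u$ on the open set $\{|u|<m\}$. Dominated convergence gives $u_m\to u$ in $W^{1,p}(\Omega)$.
\end{proof}

\section{The curl equation near the boundary}\label{sec:curl}

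In this section $G\subset\mathbb R^2$ is a bounded simply connected domain.

\subsection{Solution in a disk centered on the boundary}

\begin{lem}\label{disk}
Let $z\in\partial G$, $R>0$ and $f\in C_c^\infty(G\cap B(z,R))$. Then there is a bounded field $F\in C^\infty(G;\mathbb R^2)$ such that
$$\curl F=f,\qquad F=0\ \text{ on } G\setminus B(z,R),\qquad \|F\|_{L^p(G)}\le 2\pi R\,\|f\|_{L^p(G)} .$$
\end{lem}

\begin{proof}
Translate so that $z=0$. Let $r(x)=|x|$ and take $\theta$ from Lemma~\ref{classical}(ii). The map $P=(r,\theta)$ is injective on $G$, since $x=re^{i\theta}$, and its Jacobian is $\det(\nabla r,\nabla\theta)=1/r$. Hence it is a diffeomorphism of $G$ onto an open set $P(G)$. The function $h=f\circ P^{-1}$ has compact support in $P(G)$, so that $h\in C_c^\infty(\mathbb R^2)$. Define
$$g(s,t)=\int_{-\infty}^t h(s,\tau)\,s\,d\tau,\qquad F=-g(r,\theta)\,\nabla r .$$
Then $F$ is smooth in $G$, and \eqref{product} gives
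$$\curl F=\partial_tg(r,\theta)\,\det(\nabla r,\nabla\theta)=h(r,\theta)=f .$$

For $s>0$ let $\Gamma_s=G\cap\partial B(0,s)$. The map $\tau\mapsto se^{i\tau}=P^{-1}(s,\tau)$ is a bijection of $\{\tau\mid (s,\tau)\in P(G)\}$ onto $\Gamma_s$, under which $d\ell=s\,d\tau$. Therefore
$$|F(x)|\le\int_{\mathbb R}|h(s,\tau)|\,s\,d\tau=\int_{\Gamma_s}|f|\,d\ell\qquad\text{for } x\in\Gamma_s .$$
This shows that $F$ vanishes outside $B(0,R)$ and that $|F|\le2\pi R\max|f|$. Since $\Gamma_s$ has length at most $2\pi s$, H\"older's inequality also yields
$$\int_{\Gamma_s}|F|^p\,d\ell\le 2\pi s\left(\int_{\Gamma_s}|f|\,d\ell\right)^p\le(2\pi s)^p\int_{\Gamma_s}|f|^p\,d\ell .$$
Integration over $0<s<R$ completes the proof.
\end{proof}

\subsection{Solution in the boundary layer}

\begin{lem}\label{layer}
Let $\delta>0$ and let $f\in C_c^\infty(G)$ vanish on $G_\delta$. Then there is a bounded field $F\in C^\infty(G;\mathbb R^2)$ such that
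$$\curl F=f,\qquad F=0\ \text{ on } G_{2\delta},\qquad \|F\|_{L^p(G)}\le 100\pi\delta\,\|f\|_{L^p(G)} .$$
\end{lem}

\begin{proof}
Choose a maximal set of points $z_1,\dots,z_N\in\partial G$ with mutual distances at least $\delta$. The disks $B(z_j,\delta)$ cover $\partial G$, so the disks $B_j=B(z_j,2\delta)$ cover the support of $f$. No $B_j$ meets $G_{2\delta}$. A point $x$ lies in at most $25$ of the $B_j$, because the corresponding disks $B(z_j,\delta/2)$ are disjoint and contained in $B(x,5\delta/2)$.

Take nonnegative $\phi_j\in C_c^\infty(B_j)$ with $\sum_j\phi_j=1$ on the support of $f$. Let $F_j$ be the field given by Lemma~\ref{disk} for the function $\phi_jf$ and the disk $B_j$. Then $F=\sum_jF_j$ is bounded and smooth, vanishes on $G_{2\delta}$, and has curl $f$. At each point at most $25$ terms of this sum are nonzero, whence
$$\int_G|F|^p\,dx\le 25^{p-1}\sum_j\int_G|F_j|^p\,dx\le 25^{p-1}(4\pi\delta)^p\int_G\sum_j\phi_j^p\,|f|^p\,dx .$$
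The estimate follows, as $\sum_j\phi_j^p\le1$ on the support of $f$.
\end{proof}

\section{Proof of Theorem~\ref{main} and Corollary~\ref{jordan}}\label{sec:proof}

Both results come from the next lemma. For Theorem~\ref{main} only the case $G=\Omega$ is needed, in which \eqref{close} holds trivially.

\begin{lem}\label{approx}
Let $\Omega\subset G$ be bounded planar domains, with $G$ simply connected, and let $\delta>0$ satisfy
\begin{equation}\label{close}
\dist(y,\partial G)\le\delta\qquad\text{for all } y\in\partial\Omega .
\end{equation}
Let $U$ be a component of $\Omega_{4\delta}$, and let $u\in C^\infty(\Omega)\cap W^{1,p}(\Omega)$ with $|u|\le1$. Then there is $w\in C^\infty(G)\cap W^{1,\infty}(G)$ such that
\begin{equation}\label{error}
\|u-w\|_{W^{1,p}(\Omega)}^p\le C(p)\int_{\Omega\setminus U}\big(1+|\nabla u|^p\big)\,dx .
\end{equation}
\end{lem}

\begin{proof}
Convolve the characteristic function of $\Omega_{\delta/2}$ with a standard mollifier of radius $\delta/4$. This gives $\psi\in C_c^\infty(\Omega)$ with $0\le\psi\le1$, $\psi=1$ on $\Omega_\delta$ and $|\nabla\psi|\le C/\delta$. The field $V=\psi\nabla u$ is smooth and compactly supported in $\Omega$, and so it is bounded and smooth in $G$.

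By \eqref{product}, the function $f=\curl V$ vanishes outside $\Omega\setminus\Omega_\delta$, and on this set
$$|f|=|\det(\nabla\psi,\nabla u)|\le C\delta^{-1}|\nabla u| .$$
By \eqref{close}, all points of $\Omega\setminus\Omega_\delta$ are within distance $2\delta$ of $\partial G$. We may thus apply Lemma~\ref{layer} with $2\delta$ in place of $\delta$. We obtain a bounded smooth field $F$ in $G$ with $\curl F=f$, which vanishes on $G_{4\delta}\supset\Omega_{4\delta}\supset U$ and satisfies
\begin{equation}\label{small}
\|F\|_{L^p(G)}\le 200\pi\delta\,\|f\|_{L^p(G)}\le C\|\nabla u\|_{L^p(\Omega\setminus\Omega_\delta)}\le C\|\nabla u\|_{L^p(\Omega\setminus U)} .
\end{equation}

Since $\curl(V-F)=0$ in $G$, Lemma~\ref{classical}(i) provides $v\in C^\infty(G)$ with $\nabla v=V-F$. On the connected open set $U$ we have $\nabla v=\nabla u$, so after adding a constant we have $v=u$ on $U$.

Put $w=T\circ v$. Then $w$ is smooth, $|w|\le2$ and $|\nabla w|\le|V|+|F|$, so that $w\in W^{1,\infty}(G)$. On $U$ we have $w=u$, because $|u|\le1$. On $\Omega\setminus U$ we have
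$$|u-w|\le3\qquad\text{and}\qquad|\nabla u-\nabla w|\le2|\nabla u|+|F| .$$
Together with \eqref{small}, these bounds give \eqref{error}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{bounded} and multiplication by a constant, it suffices to approximate a function $u\in C^\infty(\Omega)\cap W^{1,p}(\Omega)$ with $|u|\le1$. Fix $x_0\in\Omega$, and for small $\delta>0$ let $U(\delta)$ be the component of $\Omega_{4\delta}$ that contains $x_0$. Any $x\in\Omega$ can be joined to $x_0$ by a path in $\Omega$, and this path has positive distance from $\partial\Omega$. Hence $x\in U(\delta)$ for all small $\delta$. As $\Omega$ has finite measure, dominated convergence gives
\begin{equation}\label{limit}
\lim_{\delta\to0}\int_{\Omega\setminus U(\delta)}\big(1+|\nabla u|^p\big)\,dx=0 .
\end{equation}
The theorem now follows from Lemma~\ref{approx} with $G=\Omega$ and $U=U(\delta)$.
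\end{proof}

\begin{proof}[Proof of Corollary~\ref{jordan}]
Let $u$ and $U(\delta)$ be as in the preceding proof. By the Schoenflies theorem (see \cite[Section 2.3]{P}), there is a homeomorphism $H$ of $\mathbb R^2$ onto itself with $H(B(0,1))=\Omega$. Given a small $\delta>0$, choose $t>1$ so close to $1$ that $|H(t\xi)-H(\xi)|\le\delta$ whenever $|\xi|=1$. Then $G=H(B(0,t))$ is a bounded simply connected domain that contains $\overline\Omega$ and satisfies \eqref{close}.

Let $w\in C^\infty(G)$ be given by Lemma~\ref{approx} with $U=U(\delta)$, and choose $\eta\in C_c^\infty(G)$ with $\eta=1$ on $\overline\Omega$. The function $\eta w$ belongs to $C_c^\infty(\mathbb R^2)$ and agrees with $w$ on $\Omega$. By \eqref{error} and \eqref{limit}, it tends to $u$ in $W^{1,p}(\Omega)$ as $\delta\to0$.
\end{proof}

\end{document}
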